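\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Conf}{Conf}
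\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}

\title[Instantons on open $4$-manifolds]{Existence of instantons on open $4$-manifolds with arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Riemannian metric on the interior of a compact oriented $4$-manifold carries irreducible anti-self-dual connections of finite energy. No condition is imposed at infinity. The main step is a form of Taubes' existence theorem in which the scale of the connection depends only on the metric in one ball. An infinite connected sum of simply-connected closed $4$-manifolds has such connections for every metric if and only if $b^+$ is finite.
\end{abstract}

\maketitle

\section{Introduction}

Taubes \cite{T1,T2} proved that every closed oriented Riemannian $4$-manifold carries an irreducible \emph{instanton}, that is, an anti-self-dual (ASD) $\SU(2)$-connection of finite energy. On open manifolds, existence has been established one class of geometries at a time. There are constructions on ALE spaces \cite{KN}, on the Euclidean Schwarzschild manifold \cite{NO}, and on certain manifolds with periodic ends \cite{T3}. For cylindrical ends with degenerate flat limits, Duncan and Hambleton \cite{DH} used the modified ASD equation of Morgan--Mrowka--Ruberman \cite{MMR} to obtain instantons when $b^+\le 1$ and the cross-section has $b_1\le 1$ or is a circle bundle of positive Euler class. Each of these results uses a model for the metric at infinity. Some hypothesis is certainly needed, since Tsukamoto \cite{Ts} found a complete metric on an infinite connected sum of copies of $\mathbb{CP}^2$ for which every instanton is flat. Theorem \ref{thm:A} shows that a hypothesis on the smooth manifold is enough, and that the metric may then be arbitrary.

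All $4$-manifolds below are smooth, connected and oriented. For a closed $4$-manifold $Z$, let $\wt(Z)$ be the least number of elements that normally generate $\pi_1(Z)$, and set
$$\beta(Z)=b^+(Z)-b_1(Z)+\wt(Z).$$
This equals $b^+(Z)$ when $Z$ is simply-connected. For a $4$-manifold $X$ without boundary, let $\beta(X)$ be the least $b$ such that every compact subset of $X$ has a neighborhood that embeds, preserving orientation, in a closed $Z$ with $\beta(Z)\le b$. If there is no such $b$, put $\beta(X)=\infty$. The interior of a compact manifold embeds in its double, so it has finite $\beta$. Finally, put $k(0)=1$, and for $b\ge1$ let $k(b)$ be the least power of two that is at least $2b$.

\begin{mainthm}\label{thm:A}
Suppose $\beta(X)\le b<\infty$, and let $g$ be any smooth Riemannian metric on $X$. Let $k$ be a positive multiple of $k(b)$. Then for every $\eps>0$ and every non-empty open set $U\subseteq X$, there is an irreducible ASD connection $A$ on an $\SU(2)$-bundle over $X$ with
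$$8\pi^2k-\eps\ \le\ \int_U|F_A|^2\ \le\ \int_X|F_A|^2\ \le\ 8\pi^2k .$$
The gauge classes of such connections form a set of dimension at least $8k-3(1+b)$.

In particular, every metric on the interior of a compact oriented $4$-manifold carries irreducible instantons.
\end{mainthm}

The dimension statement means that the traces of the holonomy around finitely many loops map this set onto a set of at least that Hausdorff dimension. The proof is in Section \ref{sec:exist}. The metric need not be complete, and its curvature, injectivity radius and volume growth are unrestricted. Every open subset of $S^4$ has $\beta=0$, so all $k\ge1$ occur for all metrics on $\R^4$, on $\R^3\times S^1$, on $\R\times T^3$, and on the product of $\R^2$ with a closed surface. If $X$ is the interior of a simply-connected compact manifold with connected boundary, its double shows that $\beta(X)\le b_2(X)$. When the ends are cylindrical, conical or hyperbolic cusps, the energy is exactly $8\pi^2k$ for small $\eps$; see Corollary \ref{cor:quant}.

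Before describing the proof, we compare it with earlier work.

\begin{remark}
(a) Theorem \ref{thm:A} applies to every cylindrical end manifold, whatever its cross-section and whatever $b^+$ may be. It does not contain \cite[Theorem A]{DH} literally. Under the hypotheses of that theorem one obtains every charge $\ell\ge b^+(X)+1$, whereas we obtain the multiples of $k(b)$.

\medskip

(b) It is a familiar idea to exhaust $X$ by pieces of closed manifolds and take a limit of instantons; see for example the introduction of \cite{Ka}. The difficulty is that the limit may be flat. The number $\beta(X)$ is modeled on Taylor's embedding invariant \cite{Ta}.

\medskip

(c) The gluing analysis in Section \ref{sec:glue} follows the methods of Taubes \cite{T2}, Donaldson \cite{D} and Donaldson--Kronheimer \cite[Chapter 7]{DK}. The obstruction bundle comes from these sources, and its mod $2$ topology plays a central role in \cite{D}. A relation between $b^+$ and the class $w_3$ of the base-point bundle also underlies the inequality of Daemi--Liu--Miller Eismeier \cite{DLM} for Fr{\o}yshov's invariant $q_3$. Families of instantons parametrized by configurations of points go back to \cite{AJ,CWS,BM}. The spectral sequence argument in Section \ref{sec:cycles} is that of Blagojevi\'c--L\"uck--Ziegler \cite{BLZ}.
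\end{remark}

Theorem \ref{thm:A} is deduced from a statement about closed manifolds. Let $B_j\subset\R^4$ be the closed ball of radius $j$, and let $g_0$ be the Euclidean metric. For an integer $j$, a closed Riemannian $4$-manifold $(Z,g)$ is \emph{$j$-admissible} if it comes with an orientation-preserving embedding $B_j\subset Z$ such that $\|g-g_0\|_{C^j(B_j)}\le 1/j$. Nothing is assumed about $g$ outside $B_j$.

\begin{mainthm}\label{thm:B}
Fix $b\ge0$, a positive multiple $k$ of $k(b)$, and $\eps>0$. There are constants $R<j$ and $C_0$ with the following property. Every $j$-admissible $(Z,g)$ with $\beta(Z)\le b$ carries an irreducible instanton $A$ with $c_2=k$ such that
$$\int_{Z\setminus B_R}|F_A|^2\le\eps\qquad\text{and}\qquad \|F_A\|_{L^{7/2}(B_R)}\le C_0 .$$
\end{mainthm}

Any metric becomes $j$-admissible when it is rescaled about a point. Thus Theorem \ref{thm:B} produces instantons at a scale determined by the metric near that point. In the gluing construction, by contrast, the scale depends on spectral data of the whole manifold, and it may tend to zero along an exhaustion. The linear growth of $k(b)$ cannot be improved, because for a generic metric on a simply-connected $Z$, irreducible instantons require $8k\ge3(1+b^+(Z))$.

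Our last result shows that the finiteness hypothesis is sharp for the class of manifolds that contains Tsukamoto's example. Call $X$ an \emph{infinite connected sum} if it has an exhaustion by compact submanifolds $X_n\subset\operatorname{int}X_{n+1}$, each obtained from a simply-connected closed manifold $Z_n$ by deleting finitely many disjoint open balls. In this case $b^+(X)=\sup_n b^+(Z_n)$.

\begin{mainthm}\label{thm:C}
Let $X$ be an infinite connected sum. If $b^+(X)<\infty$, then every metric on $X$ carries an irreducible instanton. If $b^+(X)=\infty$, then the metrics for which every instanton is flat are residual in the $C^\infty_{loc}$-topology, and some of them are complete.
\end{mainthm}

The proof of Theorem \ref{thm:B} is a degree argument. Let $\M$ be the moduli space of charge $k$ instantons on $S^4=\R^4\cup\{\infty\}$, let $\V\to\M$ be the rank three bundle of adjoint fibers at $\infty$, and let $f\colon T\to\M$ be a cycle of dimension $3b$. We count, modulo $2$, the instantons on $Z$ that resemble a point of $f(T)$ inside the ball. Such instantons have too little energy outside the ball to form a bubble there, whatever the metric. The count is therefore the same for all $j$-admissible metrics (Section \ref{sec:count}). For one convenient metric it can be computed by gluing, and it equals $\langle w_3(\V)^b,f_*[T]\rangle$ (Section \ref{sec:glue}). A theorem of Borsuk--Ulam type supplies cycles on which this number is non-zero (Section \ref{sec:cycles}). At no stage is a linear operator inverted on $X$.

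\tableofcontents

\section{Background and auxiliary choices}

\subsection{Conventions and compactness}

The structure group is $\SU(2)$, with $|\xi|^2=-\tr\xi^2$ on its Lie algebra. For an ASD connection, $|F_A|^2\,d\mathrm{vol}=\tr(F_A\wedge F_A)$. On a closed manifold the energy $\int|F_A|^2$ is then $8\pi^2k$, where $k=c_2$ is the \emph{charge}. The equation and the energy depend only on the conformal class of the metric. A connection is \emph{irreducible} if its stabilizer is $\{\pm1\}$, or equivalently if its holonomy group is non-abelian. Throughout, we set
$$p=7/2,\qquad q=28,\qquad \delta=6/7,$$
so that $1/p=1/4+1/q$ and $\delta=1-4/q=2-4/p$. Since $p>3$, forms of class $L^p_1$ restrict to curves, and holonomy is a smooth function of an $L^p_1$-connection.

We use the following results of Uhlenbeck \cite{U1,U2}; see \cite[Section 4.4]{DK}.

\begin{itemize}
\item[(U1)] Let $A_n$ be ASD connections of bounded energy, on open sets that exhaust a $4$-manifold, for metrics that converge in $C^\infty_{loc}$. Then a subsequence converges modulo gauge, in $C^\infty_{loc}$ on the complement of a finite set, to an ASD connection that extends over this set. At each point of the set, energy at least $8\pi^2$ concentrates. These points are called \emph{bubbles}.
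\item[(U2)] If an ASD connection has sufficiently small energy on a fixed ball, then $|\nabla_A^lF_A|\le C_l\|F_A\|_{L^2}$ on the concentric ball of half the radius, for every $l\ge0$.
\end{itemize}

Fix $k\ge1$. The moduli space $\M$ is a smooth manifold of dimension $8k-3$. Each $[A]\in\M$ is irreducible, the operator $d_A^+$ is surjective, and $T_{[A]}\M=\ker(d_A^*,d_A^+)$ \cite{AHS}. An isomorphism between irreducible connections is unique up to sign, so the adjoint fibers at $\infty$ form an $\SO(3)$-bundle $\V\to\M$.

\subsection{The mod $2$ Euler number}\label{sec:euler}

Let $\s$ be a smooth section of a Hilbert bundle $\E$ over a second countable Hilbert manifold. Suppose that $\s^{-1}(0)$ is compact and that the derivative of $\s$ at each zero is Fredholm of index zero. Choose sections $\sigma_1,\dots,\sigma_l$ that span the cokernel at every zero. Near $\s^{-1}(0)\times\{0\}$, the solutions of $\s=\sum v_i\sigma_i$ form an $l$-manifold. The mod $2$ degree over $0$ of its projection to $\R^l$ is the \emph{Euler number} $e(\s)\in\Z/2$. It has the following standard properties; compare \cite{Br}.

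\begin{itemize}
\item[(E1)] If $\s$ has no zeros, then $e(\s)=0$.
\item[(E2)] The number $e(\s)$ is constant in a smooth family over $[0,1]$ whose total zero set is compact.
\item[(E3)] Suppose that, on a neighborhood of $\s^{-1}(0)$, there is a finite rank subbundle $\E_0\subset\E$ such that the induced section of $\E/\E_0$ is transverse to zero and its zero set is a closed manifold $T'$. Then $e(\s)=\langle w_{\mathrm{top}}(\E_0),[T']\rangle$.
\end{itemize}

\subsection{Auxiliary choices}\label{sec:choices}

Fix a compact set $K\subset\M$ and a number $0<\eps\le4\pi^2$. Choose $R$ and $C_0$ so that every point of $K$ satisfies the inequalities
\begin{equation}\label{eq:size}
\int_{B_R}\tr(F_A\wedge F_A)\ge8\pi^2k-\eps,\qquad \|F_A\|_{L^p(B_R,g_0)}\le C_0
\end{equation}
strictly. If a charge $k$ instanton on a closed manifold containing $B_R$ satisfies \eqref{eq:size}, then by H\"older's inequality any ball $D$ has
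\begin{equation}\label{eq:nobubble}
\int_D|F_A|^2\le\eps+C\,\mathrm{vol}_{g_0}(D\cap B_R)^{1-2/p},
\end{equation}
where $C$ depends only on $C_0$. Since $\eps<8\pi^2$, a sequence of such instantons has no bubbles. In particular, the set $K_1\subset\M$ defined by \eqref{eq:size} is compact. It contains $K$.

Given polygonal loops $c_1,\dots,c_M$ in $\R^4$ based at the origin, put
$$\Theta(A)=\big(\tr\Hol_{c_1}(A),\dots,\tr\Hol_{c_M}(A)\big)\in\R^M.$$
At a point $m$ where $\Theta|_\M$ is an immersion, let $\Pi_m\colon\R^M\to T_m\M$ be the left inverse of $d\Theta_m$ that vanishes on the orthogonal complement of its image.

\begin{lemma}\label{lem:wilson}
The loops and a number $\eta>0$ can be chosen so that the following hold.
\begin{itemize}
\item[(a)] The map $\Theta|_\M$ is an immersion along $K_1$. The map $(m,v)\mapsto\Theta(m)+v$ on its normal bundle is a local diffeomorphism wherever $m\in K$ and $|v|\le\eta$.
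\item[(b)] Suppose that $m\in K$, $m'\in K_1$, $|\Theta(m')-\Theta(m)|\le\eta$ and $\Pi_m(\Theta(m')-\Theta(m))=0$. Then $m'=m$.
\item[(c)] A connection $A$ on a ball containing the loops is irreducible if $|\Theta(A)-\Theta(m)|\le\eta$ for some $m\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
The traces along all polygonal loops separate the points of $\M$. Indeed, two $\SU(2)$-representations with the same character are conjugate, the holonomy representation determines a connection over $\R^4$, and an isomorphism over $\R^4$ between smooth connections on $S^4$ extends over $\infty$.

They also separate tangent vectors. Suppose every trace has zero derivative at $A$ in the direction $a$. Choose two loops whose holonomies $u_1,u_2$ do not commute. The traces of $u_1,u_2,u_1u_2$ are local coordinates on the space of conjugacy classes of non-commuting pairs. After subtracting some $d_A\xi$ from $a$, we may therefore assume that $u_1$ and $u_2$ have zero derivative. Then the derivative of any holonomy has zero trace pairing with $1,u_1,u_2,u_1u_2$. These span the quaternions, so the derivative vanishes. Integrating $a$ along paths from the origin now gives $a=d_A\xi$ over $\R^4$. The section $\xi$ is Lipschitz on $S^4\setminus\{\infty\}$, so it extends, and $a$ represents zero in $T_{[A]}\M$.

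By compactness, finitely many traces give an immersion along $K_1$, and finitely many more make $\Theta$ injective on $K_1$. Each point of $K$ has a commutator of loops whose holonomy has trace less than $2$, and finitely many commutators suffice for all of $K$. Add these to the list. On a reducible connection all of their traces equal $2$. So (a) and (c) hold for small $\eta$. If (b) failed for every $\eta$, there would be points $m_n\neq m'_n$ with a common limit and with $\Pi_{m_n}(\Theta(m_n')-\Theta(m_n))=0$. This is impossible, since in local coordinates the left side is $m'_n-m_n+o(|m_n'-m_n|)$.
\end{proof}

Fix these loops and $\eta$, and fix $R'>R+1$ so that $B_{R'}$ contains the loops. A connection $A$ defined over $B_{R'}$ is \emph{pinned at $m\in K$} if it satisfies \eqref{eq:size} together with
\begin{gather}
|\Theta(A)-\Theta(m)|\le\eta,\label{eq:near}\\
\Pi_m\big(\Theta(A)-\Theta(m)\big)=0.\label{eq:pin}
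\end{gather}
Pinned connections are irreducible, and $m$ is the only point of $\M$ that is pinned at $m$.

\section{Counting pinned instantons}\label{sec:count}

\subsection{An estimate independent of the outer metric}

\begin{lemma}\label{lem:local}
Let $j_n\to\infty$, and let $A_n$ be a charge $k$ instanton on a $j_n$-admissible manifold $(Z_n,g_n)$. Suppose that $A_n$ is pinned at $m_n\in K$ and that $m_n\to m$. Then a subsequence converges to $m$, modulo gauge, in $C^\infty_{loc}(\R^4)$.

Consequently there is an integer $j>R'$ such that every pinned charge $k$ instanton on every $j$-admissible manifold satisfies \eqref{eq:size} and \eqref{eq:near} strictly.
\end{lemma}

\begin{proof}
The metrics converge to $g_0$ in $C^\infty_{loc}(\R^4)$. By (U1) and \eqref{eq:nobubble}, a subsequence converges without bubbles to an instanton on $\R^4$. The limit extends over $S^4$, and its energy lies between $8\pi^2k-\eps$ and $8\pi^2k$, so its charge is $k$. It is pinned at $m$, and hence equals $m$. Since $m$ satisfies the inequalities strictly, so does $A_n$ for large $n$ in the subsequence. The last assertion follows by contradiction.
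\end{proof}

We fix this $j$. It depends on $k$, $K$ and $\eps$, and not on any closed manifold.

\subsection{The count}

Let $(Z,g)$ be $j$-admissible with $\beta(Z)\le b$, and put
$$\nu=b-b^+(Z)+b_1(Z)\ \ge\ \wt(Z).$$
Choose disjoint embedded loops $\gamma_1,\dots,\gamma_\nu$ in $Z\setminus B_j$ that normally generate $\pi_1(Z)$; some of them may be null-homotopic. A flat connection with trivial holonomy around these loops is trivial. Let $\tau_i(A)$ be minus the trace-free part of $\Hol_{\gamma_i}(A)$. It lies in the adjoint fiber over a base point of $\gamma_i$. Its derivative at a product connection is $a\mapsto\int_{\gamma_i}a$.

Let $T$ be a closed manifold of dimension $3b$, and let $f\colon T\to K$ be smooth as a map to $\M$. Let $\mathcal B^*$ be the Hilbert manifold of gauge classes of irreducible $L^2_3$-connections of charge $k$ on $Z$. Define $\Y\subset T\times\mathcal B^*$ to be the open set of pairs $(t,[A])$ that satisfy \eqref{eq:size} and \eqref{eq:near} strictly, with $m=f(t)$, and that have $\tr\Hol_{\gamma_i}(A)>0$ for all $i$. The formula
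$$\s_g(t,[A])=\Big(F_A^+,\ \big(\tau_i(A)\big)_{i=1}^\nu,\ \Pi_{f(t)}\big(\Theta(A)-\Theta(f(t))\big)\Big)$$
defines a section of a Hilbert bundle $\E\to\Y$, where $F_A^+$ is taken in $L^2_2$. It is Fredholm at its zeros, with index
\begin{equation}\label{eq:index}
3b+\big[8k-3(1-b_1(Z)+b^+(Z))\big]-3\nu-(8k-3)=0.
\end{equation}

\begin{proposition}\label{prop:inv}
The zero set of $\s_g$ is compact, and $e(\s_g)$ is the same for all $j$-admissible metrics on $Z$ with the given embedding of $B_j$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, the zeros are exactly the pairs $(t,[A])$ such that $A$ is a charge $k$ instanton that is pinned at $f(t)$ and has trivial holonomy around each $\gamma_i$. These conditions are closed. The $j$-admissible metrics form a convex set. Along a segment of such metrics, \eqref{eq:nobubble} excludes bubbles, so the total zero set is compact by (U1). Now apply (E2).
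\end{proof}

The value of the count is given by the next theorem, which is proved in Section \ref{sec:glue}.

\begin{theorem}\label{thm:count}
We have $e(\s_g)=\langle w_3(\V)^b,f_*[T]\rangle$. If this number is non-zero, then $(Z,g)$ carries a charge $k$ instanton that is pinned at a point of $f(T)$.
\end{theorem}

\section{Computing the count by gluing}\label{sec:glue}

In this section $Z$, $f$ and the loops $\gamma_i$ are fixed. Constants may depend on them, but not on $t\in T$ or on the small parameter $\rho$.

\subsection{Set-up for gluing}

Identify $\R^4$ with $\HH$, with coordinate $y$. Then $z=y^{-1}$ is an oriented conformal coordinate centered at $\infty\in S^4$. Fix a metric $g_S$ on $S^4$ that is conformal to the round metric and equals $|dz|^2$ on $\{|z|\le1\}$. Put $W=Z\setminus\operatorname{int}B_j$. Attach the end $\{|z|\ge1\}\subset\HH$ to $W$ to form $\widehat W$, and fix a metric on $\widehat W$ that is Euclidean on this end. The conformal one-point compactification of $\widehat W$ is a copy of $Z$. Write $\rho\widehat W$ for $\widehat W$ with its metric multiplied by $\rho^2$, and identify its end with $\{|z|\ge\rho\}$ by dilation.

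For small $\rho$, remove $\{|z|<\rho\}$ from $(S^4,g_S)$ and insert $W\subset\rho\widehat W$. Call the result $(Z_\rho,g_\rho)$. There is a diffeomorphism $Z_\rho\cong Z$ that is the identity on $B_j$ and on the loops $\gamma_i$. The metric $g_\rho$ is conformal to $g_0$ on $B_{1/\rho}$, so its conformal class contains a $j$-admissible metric. By Proposition \ref{prop:inv}, we may compute the count on $Z_\rho$. We write $\s_\rho$ for the corresponding section. We also set $W_s=W\cup\{\rho\le|z|\le s\}$, and let $r$ be the function equal to $|z|$ on the neck and to $\rho$ on $W$.

Locally on $T$, represent $f(t)$ by a smooth family of connections $A_t$. Radial parallel transport from $z=0$ gives $A_t=d+\alpha_t$ on $\{|z|\le1\}$, with $|\alpha_t|\le C|z|$ and $|\nabla\alpha_t|\le C$. Use this trivialization to extend the bundle over $W$ as a product, with adjoint fiber $\V_t:=\V_{f(t)}$. Let $\psi$ be a cutoff function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Replacing $\alpha_t$ by $\psi(|z|/\sqrt\rho)\alpha_t$ gives a charge $k$ connection $A_{t,\rho}$ on $Z_\rho$. It equals $A_t$ on $B_j$, it is a product connection on $W_{\sqrt\rho}$, and
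\begin{equation}\label{eq:error}
\|F^+_{A_{t,\rho}}\|_{L^p}\le C\rho^{2/p}.
\end{equation}
These constructions are natural under gauge transformations of $A_t$, and $-1$ acts trivially on adjoint-valued forms. So the spaces of forms below fit together into bundles over $T$.

From now on write $A=A_{t,\rho}$. For adjoint-valued $1$-forms we use the norm
$$\|a\|=\|a\|_{L^q}+\|\nabla_Aa\|_{L^p}$$
of the metric $g_\rho$. The volume of $Z_\rho$ is bounded, so $\|a\|_{L^4}\le C\|a\|$. Multiplying a metric by $\rho^2$ multiplies $\|a\|$, $\|d^*a\|_{L^p}$ and the $L^p$-norm of a $2$-form by the same factor $\rho^{-\delta}$. The trace theorem on $W$ therefore gives
\begin{equation}\label{eq:trace}
\|a\|_{L^1(\gamma_i)}\le C\rho^\delta\|a\|.
\end{equation}

\subsection{The obstruction space}

Complete the compactly supported real $1$-forms on $\widehat W$ in the norm $\|a\|_{L^q}+\|\nabla a\|_{L^p}$, and define on this completion
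$$D_0a=\Big(d^*a,\ d^+a,\ \big(\textstyle\int_{\gamma_i}a\big)_{i=1}^\nu\Big)\in L^p(\Omega^0\oplus\Omega^+)\oplus\R^\nu .$$

\begin{lemma}\label{lem:model}
The operator $D_0$ is injective with closed range. Its range has a complement $H$ of dimension $b$ that is contained in $\Omega^+_c(\widehat W)\oplus\R^\nu$.
\end{lemma}

\begin{proof}
By the Hardy and Sobolev inequalities, the domain is the weighted space of $L^p_1$-forms of growth rate $|z|^{-1/7}$. The homogeneous solutions of $(d^*,d^+)a=0$ on $\R^4\setminus\{0\}$ have integer degree. Hence $(d^*,d^+)$ is Fredholm, by \cite{LM}.

If $a$ is in its kernel, then the components of $a$ are harmonic on the end, so $a=O(|z|^{-2})$ and $\nabla a=O(|z|^{-3})$. Stokes' theorem gives $\int da\wedge da=0$, and so $da=0$. If moreover $a=du$, then $u$ is harmonic and has a limit at infinity, so $a=0$. Conversely, each class in $H^1(\widehat W;\R)=H^1(Z;\R)$ has a compactly supported representative $\alpha$. Solving $d^*du=d^*\alpha$ with $u=O(|z|^{-2})$ gives an element $\alpha-du$ of the kernel. Thus the kernel is $H^1(Z;\R)$.

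The cokernel consists of the pairs $(\phi,\omega)\in L^{7/5}$ with $d\phi+d^*\omega=0$. Here $\phi$ is harmonic and decays, so $\phi=0$. Then $\omega$ is closed and self-dual. Its components are harmonic on the end and lie in $L^{7/5}$, so $\omega=O(|z|^{-3})$ and $\omega\in L^2$. By conformal invariance and removal of the singularity, $\omega$ extends to $Z$. Conversely, each closed self-dual form on $Z$ is $O(|z|^{-4})$ on $\widehat W$. So the cokernel has dimension $b^+(Z)$, and $d^*$ is surjective.

The loops $\gamma_i$ generate $H_1(Z)$, so $D_0$ is injective. Its index is $b_1(Z)-b^+(Z)-\nu=-b$. Since $d^*$ is surjective, a complement to the range can be chosen in $L^p(\Omega^+)\oplus\R^\nu$. By density, its forms can be taken smooth and compactly supported.
\end{proof}

\subsection{The gluing theorem}

On $Z_\rho$, consider the space
$$\mathcal Z_t=L^p(\Omega^0\oplus\Omega^+)\oplus\V_t^{\,\nu}\oplus T_{f(t)}\M ,$$
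where forms take values in the adjoint bundle. We multiply the usual norm on $\V_t^{\,\nu}$ by $\rho^{-\delta}$. For small $\rho$, the forms in $H$ are supported in $W_{\rho^{3/4}}$. So $H\otimes\V_t$ is a subspace of $\mathcal Z_t$, and we give it the induced norm. For $a\in L^p_1(\Omega^1)$ and $h\in H\otimes\V_t$, define
$$\F_t(a,h)=\Big(d_A^*a,\ F^+_{A+a},\ \big(\tau_i(A+a)\big)_i,\ \Pi_{f(t)}\big(\Theta(A+a)-\Theta(f(t))\big)\Big)-h\ \in\mathcal Z_t .$$

\begin{theorem}\label{thm:glue}
There is $\eps_1>0$ such that the following hold for all sufficiently small $\rho$.
\begin{itemize}
\item[(a)] For each $t$, the map $\F_t$ has exactly one zero $(a_t,h_t)$ with $\|a_t\|+\|h_t\|\le\eps_1$. This zero is smooth and has norm at most $C\rho^{2/p}$. The derivative of $\F_t$ there is an isomorphism.
\item[(b)] The operator $d_A^*d_{A+a_t}$ on $0$-forms is invertible.
\item[(c)] Every zero of $\s_\rho$ has the form $(t,[A_{t,\rho}+a_t])$.
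\end{itemize}
\end{theorem}

We first explain how this determines the count.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix a small $\rho$. Let $\mathcal S\to T$ be the Hilbert bundle whose fiber is $\ker d_{A_{t,\rho}}^*\subset L^2_3(\Omega^1)$. By (a), elliptic regularity and the implicit function theorem, $T'=\{(t,a_t)\}$ is a smooth section of $\mathcal S$. The bound in (a) shows that the map $(t,a)\mapsto(t,[A_{t,\rho}+a])$ takes $T'$ into $\Y$. This map is injective on $T'$, and by (b) it is a local diffeomorphism along $T'$. So it identifies a neighborhood of $T'$ with an open subset of $\Y$. By (c), this subset contains every zero of $\s_\rho$.

Over this neighborhood, $\E$ contains the subbundle $\E_0$ with fiber $H\otimes\V_t$. We have $\s_\rho(t,a)\in\E_0$ exactly when $\F_t(a,h)=0$ for some $h$. After shrinking the neighborhood, (a) says that the induced section of $\E/\E_0$ vanishes exactly on $T'$, and does so transversally. Since $T'\cong T$ and $\E_0\cong(f^*\V)^{\oplus b}$, property (E3) gives the formula. The last assertion follows from (E1).
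\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
The derivative of $\F_t$ at the origin is
$$L(a,h)=\Big(d_A^*a,\ d_A^+a,\ \big(\textstyle\int_{\gamma_i}a\big)_i,\ \Lambda_ta\Big)-h,\qquad \Lambda_t=\Pi_{f(t)}\circ d\Theta_{A_t}.$$
The functional $\Lambda_t$ depends only on $a|_{B_j}$. It vanishes on the image of $d_A$, because $\Theta$ is gauge invariant. We will establish the following three claims.

\medskip
\noindent\emph{Claim 1: For small $\rho$, the operator $L$ is an isomorphism, and $\|a\|+\|h\|\le C\|L(a,h)\|$.}

\medskip
\noindent\emph{Claim 2: There is $\eps_2>0$ such that, if $\rho$ is small and $\|a\|\le\eps_2$, then $d_A^*d_{A+a}$ is invertible, and $A+a$ is gauge equivalent to a connection $A+a'$ with $d_A^*a'=0$ and $\|a'\|\le C\|a\|$.}

\medskip
\noindent\emph{Claim 3: Let $\rho_n\to0$, and let $(t_n,[A_n])$ be a zero of $\s_{\rho_n}$. After passing to a subsequence and applying bundle isomorphisms, $\|A_n-A_{t_n,\rho_n}\|\to0$.}

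\medskip
Assume these for the moment. The second derivative of $\F_t$ is uniformly bounded on the unit ball. For the curvature term, this follows from $\|a\wedge a'\|_{L^p}\le C\|a\|_{L^4}\|a'\|_{L^q}$. For the holonomy terms it follows from \eqref{eq:trace}, which gives the bound $C\rho^{-\delta}\rho^{2\delta}$. The last term is computed on $B_j$, where nothing depends on $\rho$. Also $\F_t(0,0)=(0,F_A^+,0,0)$. Now Claim 1, the estimate \eqref{eq:error} and the contraction mapping principle give (a); smoothness follows from elliptic regularity. Part (b) follows from Claim 2.

If (c) failed along a sequence $\rho_n\to0$, then Claims 3 and 2 would represent the offending zeros by connections $A_{t_n,\rho_n}+a'_n$ with $\F_{t_n}(a'_n,0)=0$ and $\|a_n'\|\to0$. Uniqueness in (a) gives $a'_n=a_{t_n}$, a contradiction. It remains to prove the claims.

\medskip
\noindent\emph{Proof of Claim 1.} The index of $L$ is zero, by the calculation \eqref{eq:index}, so it suffices to prove the estimate. Choose a logarithmic cutoff function $\chi$ that equals $0$ on $W_{\rho^{3/4}}$ and $1$ outside $W_{\sqrt\rho}$, with $\|d\chi\|_{L^4}\le C|\log\rho|^{-3/4}$. Then $\||d\chi|\,|a|\|_{L^p}\le o(1)\|a\|$ as $\rho\to0$.

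On $S^4$ the operator $(d_{A_t}^*,d_{A_t}^+,\Lambda_t)$ is an isomorphism, since $\Lambda_t$ is the identity on $T_{f(t)}\M$. Its inverse is bounded uniformly in $t$. On the support of $\chi$, the difference $A-A_t$ tends to zero in $L^4$, and the $2$-form part of $h$ vanishes. Hence
$$\|\chi a\|\le C\|L(a,h)\|+o(1)\|a\|.$$
The form $(1-\chi)a$ can be regarded as a compactly supported form on $\rho\widehat W$, and $A$ is the product connection on its support. Lemma \ref{lem:model} gives the estimate $\|a'\|+\|h\|\le C\|D_0a'-h\|$ for such forms $a'$. Its constant is independent of $\rho$, because every term scales by $\rho^{-\delta}$. Hence
$$\|(1-\chi)a\|+\|h\|\le C\|L(a,h)\|+o(1)\|a\|.$$
Adding the two inequalities proves the claim.

\medskip
\noindent\emph{Proof of Claim 2.} We first show that every adjoint-valued $0$-form satisfies
\begin{equation}\label{eq:morrey}
\|\xi\|_{C^0}\le C\|d_A\xi\|_{L^q}.
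\end{equation}
This holds on $B_j$, uniformly in $t$, because $q>4$ and $A_t|_{B_j}$ is irreducible by Lemma \ref{lem:wilson}(c). By the inequalities of Kato and Morrey, the oscillation of $|\xi|$ on an annulus $\{s\le|z|\le2s\}$ in the neck is at most $Cs^\delta\|d_A\xi\|_{L^q}$. On $W$ it is at most $C\rho^\delta\|d_A\xi\|_{L^q}$. Summing over dyadic annuli gives \eqref{eq:morrey}.

Next, $L(d_A\xi,0)=(d_A^*d_A\xi,[F_A^+,\xi],0,0)$. By Claim 1, \eqref{eq:error} and \eqref{eq:morrey}, for small $\rho$ we have
$$\|\xi\|_*:=\|\xi\|_{C^0}+\|d_A\xi\|\le C\|d_A^*d_A\xi\|_{L^p}.$$
So $d_A^*d_A$ has a uniformly bounded inverse. H\"older's inequality gives $\|\xi a\|\le C\|\xi\|_*\|a\|$ for endomorphism-valued forms, and hence $\|\xi\xi'\|_*\le C\|\xi\|_*\|\xi'\|_*$. The first of these shows that $d_A^*d_{A+a}$ is invertible when $\|a\|$ is small. Together they show that the map
$$(\xi,a)\longmapsto a'=e^{-\xi}d_Ae^{\xi}+e^{-\xi}ae^{\xi}$$
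has uniformly bounded second derivative on the unit ball. Its linear part is $a+d_A\xi$. The contraction mapping principle therefore solves $d_A^*a'=0$ with $\|\xi\|_*\le C\|a\|$, and the claim follows.

\medskip
\noindent\emph{Proof of Claim 3.} In this proof, constants are independent of $n$. By Lemma \ref{lem:local} we may assume that $t_n\to t$, and that $A_n\to A_t$ modulo gauge in $C^\infty_{loc}(S^4\setminus\{\infty\})$. Let $E_n(s)$ be the energy of $A_n$ on $W_s$. The charges of $A_n$ and $A_t$ agree, so $E_n(s)$ tends to the energy of $A_t$ on $\{|z|\le s\}$. We can thus fix $s_0$ so that $E_n(s_0)$ is as small as we wish for all large $n$.

\smallskip
\noindent\emph{Step 1: curvature decay.} Let $2\rho_n\le s\le s_0/2$, and identify $\{|z|=s\}$ with the unit sphere. By (U2), the restriction of $A_n$ to this sphere has small curvature. It therefore has a connection matrix $\alpha$ with $\|\alpha\|_{L^2_1}\le C\|F_\alpha\|_{L^2}$ \cite[Proposition 4.4.11]{DK}. The Chern--Simons formula gives
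$$E_n(s)=\int_{S^3}\tr\big(\alpha\wedge d\alpha+\tfrac23\alpha\wedge\alpha\wedge\alpha\big)$$
modulo $8\pi^2$, and equality holds because both sides are small. The non-zero eigenvalues of $*d$ on $S^3$ have absolute value at least $2$ \cite[Lemma 7.3.4]{DK}. So the right side is at most $\frac12\|F_\alpha\|_{L^2}^2+C\|F_\alpha\|^3_{L^2}\le\frac23\|F_\alpha\|_{L^2}^2$. Anti-self-duality gives $sE_n'(s)=2\|F_\alpha\|_{L^2}^2$. Hence $sE_n'(s)\ge3E_n(s)$, and so $E_n(s)\le Cs^3$. A rescaled application of (U2) now gives
\begin{equation}\label{eq:decay}
|\nabla_{A_n}^lF_{A_n}|\le C_l\,r^{-1/2-l}\qquad\text{on }W_{s_0/4}.
\end{equation}

\smallskip
\noindent\emph{Step 2: a gauge on the core.} Let $W'=W\cup\{1\le|z|\le3\}\subset\widehat W$, with the unscaled metric. By \eqref{eq:decay}, the curvature of $A_n$ and its derivatives are $O(\rho_n^{3/2})$ near $W'$. So a subsequence converges there to a flat connection with trivial holonomy around each $\gamma_i$. Since $\pi_1(W')=\pi_1(Z)$, this limit is the product connection. Thus $A_n=d+\alpha_n$ on $W'$ with $\alpha_n\to0$ in $L^2_6$. By the implicit function theorem for the Neumann problem, we may also arrange that $d^*\alpha_n=0$ and $*\alpha_n|_{\partial W'}=0$. For such forms, Hodge theory gives
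$$\|\alpha_n\|_{L^2_6}\le C\Big(\|d\alpha_n\|_{L^2_5}+\sum_i\Big|\int_{\gamma_i}\alpha_n\Big|\Big).$$
Here $d\alpha_n=F_{A_n}-\alpha_n\wedge\alpha_n$. Also $\int_{\gamma_i}\alpha_n=O(\|\alpha_n\|_{C^0}^2)$, because the holonomy is trivial. Absorbing the quadratic terms, we find $\|\alpha_n\|_{C^3(W')}\le C\rho_n^{3/2}$.

\smallskip
\noindent\emph{Step 3: a gauge on the neck.} Change the trivialization on $\{1\le|z|\le3\}$, by a transformation within $O(\rho_n^{3/2})$ of the identity in $C^3$, so that the radial component of $\alpha_n$ vanishes for $|z|\ge2$. Return to $Z_{\rho_n}$, and extend the trivialization over $W_{s_0/4}$ by radial parallel transport. With $\theta=\log|z|$, we have $\partial_\theta\alpha_n=\iota_{\partial_\theta}F_{A_n}$. In the cylindrical metric, \eqref{eq:decay} bounds $F_{A_n}$ and its covariant derivative by $Ce^{3\theta/2}$. Integrating in $\theta$ gives the same bound for $\alpha_n$, and then for $\nabla\alpha_n$. In the metric $g_{\rho_n}$ this reads
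\begin{equation}\label{eq:gauge}
|\alpha_n|+r|\nabla\alpha_n|\le Cr^{1/2}\qquad\text{on }W_{s_0/4}.
\end{equation}

\smallskip
\noindent\emph{Step 4: patching.} Fix a small $s>0$. On $\{|z|\ge s\}$ we have gauges in which $A_n-A_{t_n}\to0$ smoothly. On the annulus $\{s\le|z|\le2s\}$ these give connection matrices $\alpha_n'\to\alpha_t$, which also satisfy \eqref{eq:gauge} for large $n$. The transition function $u_n$ between the two trivializations obeys $du_n=u_n\alpha'_n-\alpha_nu_n$. After a constant change of the inner trivialization, it follows that $u_n=\exp\xi_n$ with
$$|\xi_n|+s|\nabla\xi_n|+s^2|\nabla^2\xi_n|\le Cs^{3/2}.$$
Cutting off $\xi_n$ across the annulus joins the two gauges into a global bundle isomorphism. Under it, $A_n-A_{t_n,\rho_n}$ satisfies \eqref{eq:gauge} on $W_{2s}$ and tends to zero in $C^1$ on the complement. Therefore
$$\limsup_n\|A_n-A_{t_n,\rho_n}\|\le C\big(s^{1/2+4/q}+s^{4/p-1/2}\big)=2Cs^{9/14}.$$
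The constant does not depend on $s$, so a diagonal argument proves the claim.
\end{proof}

\section{Cycles of instantons on $S^4$}\label{sec:cycles}

\begin{theorem}\label{thm:cycle}
If $k$ is a positive multiple of $k(b)$, then there are a closed manifold $T$ of dimension $3b$ and a smooth map $f\colon T\to\M$ with $\langle w_3(\V)^b,f_*[T]\rangle\ne0$.
\end{theorem}

The cycles consist of superpositions of $k$ small instantons. We begin with two lemmas.

\subsection{Superpositions}

Let $\Conf_k$ be the space of ordered $k$-tuples of distinct points in $\HH$. A \emph{framed} instanton is one with a trivialization of the fiber at $\infty$. We identify $\SU(2)$ with the unit quaternions.

\begin{lemma}\label{lem:adhm}
Let $\mathcal C\subset\Conf_k$ be compact and invariant under permutations. There is a smooth family of framed charge $k$ instantons $I(x,\mathbf q)$, for $x$ near $\mathcal C$ and $\mathbf q\in\SU(2)^k$, with these properties. The framed instanton is unchanged, up to isomorphism, when $x$ and $\mathbf q$ are permuted simultaneously and when some $\mathbf q_i$ changes sign. Multiplying every $\mathbf q_i$ on the left by $u\in\SU(2)$ changes only the framing, by $u$.
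\end{lemma}

\begin{proof}
We use the ADHM construction \cite{ADHM}, in the form given in \cite{CWS}. Let $\mathsf L$ be a quaternionic row vector of length $k$, and let $\mathsf B$ be a symmetric quaternionic $k\times k$ matrix. Suppose that $\mathsf B^*\mathsf B+\mathsf L^*\mathsf L$ is real, and that $v\mapsto(\mathsf Lv,(\mathsf B-y)v)$ is injective for every $y\in\HH$. Then the cokernels of these maps carry a framed charge $k$ instanton, for a suitable orientation of $\HH$. For $O\in\mathrm O(k)$, the data $(u\mathsf LO^{-1},O\mathsf BO^{-1})$ give the same instanton with its framing changed by $u$.

For small $\lambda>0$, take $\mathsf L=\lambda\mathbf q$ and $\mathsf B=\mathrm{diag}(x_i)+\mathsf C$, where $\mathsf C$ is symmetric with zero diagonal. The reality condition follows from the equations
$$(\bar x_i-\bar x_l)\,\mathsf C_{il}+\im\big((\mathsf C^*\mathsf C)_{il}+\lambda^2\,\bar{\mathbf q}_i\mathbf q_l\big)=0\qquad(i\neq l).$$
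The equation for $(l,i)$ is the negative of that for $(i,l)$. By the implicit function theorem there is a unique small solution $\mathsf C=O(\lambda^2)$, uniformly for $x$ near $\mathcal C$. Uniqueness gives the stated symmetries.

Finally, suppose $|v|=1$ and $(\mathsf B-y)v=0$. Then $|x_i-y|\,|v_i|=O(\lambda^2)$ for each $i$, so all but one of the entries of $v$ are $O(\lambda^2)$. Hence $|\mathsf Lv|\ge\lambda(1-C\lambda^2)>0$, which proves injectivity.
\end{proof}

\subsection{A Borsuk--Ulam lemma}

Cohomology has coefficients in $\Z/2$. For a transitive action, the next lemma is a case of the index estimate in \cite{BLZ}. The same argument covers any free action, and we include it.

\begin{lemma}\label{lem:BU}
Let $G=(\Z/2)^n$ act freely on $\{1,\dots,k\}$. Then $H^i(BG)\to H^i(\Conf_k/G)$ is injective for $i\le3|G|/2$.
\end{lemma}

\begin{proof}
The cohomology of $\Conf_k$ is a direct sum of subspaces indexed by the partitions of $\{1,\dots,k\}$. A partition with $k-l$ blocks contributes in degree $3l$, and permutations act on the summands as they act on partitions \cite{Co,BLZ}. Consider a $G$-invariant partition with $l>0$. Its blocks of size at least two cover a whole orbit of $G$, so $l\ge|G|/2$.

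It follows that, for $0<i<3|G|/2$, the module $H^i(\Conf_k)$ is a sum of modules induced from proper subgroups. The product of all non-zero elements of $H^1(BG)$ restricts to zero on every proper subgroup. By Shapiro's lemma, it annihilates the $i$-th row of the spectral sequence of $\Conf_k\to\Conf_k/G\to BG$. The bottom row is the polynomial ring $H^*(BG)$, which is torsion-free, and the differentials are $H^*(BG)$-linear. By induction, none of these rows has a non-zero differential to the bottom row. Differentials from higher rows land in degrees greater than $3|G|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
If $b=0$, take $T$ to be a point.

Suppose $b\ge2$. Let $G=(\Z/2)^n$ have order $k(b)\ge4$, and let it act freely on $\{1,\dots,k\}$. Choose a surjection $\phi\colon G\to Q_8/\{\pm1\}\subset\SO(3)$, where $Q_8$ is the quaternion group. The corresponding representation on $\im\HH$ is a sum of three characters. It has $w_3=x_1x_2(x_1+x_2)$ for two independent classes $x_1,x_2\in H^1(BG)$. Since $3b\le3|G|/2$, Lemma \ref{lem:BU} shows that $w_3^b$ is non-zero on $\Conf_k/G$. By Thom's representability theorem, $w_3^b$ is non-zero on the image of the fundamental class under some smooth map $T\to\Conf_k/G$ from a closed $3b$-manifold. Choose $\mathcal C$ to contain the preimage of its image.

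Pick $\mathbf q_i\in Q_8$ with $\mathbf q_{\sigma i}=\pm\phi(\sigma)\mathbf q_i$ for all $\sigma\in G$, which is possible because the action is free. By Lemma \ref{lem:adhm}, the framed instantons $I(\sigma x,\mathbf q)$ and $I(x,\mathbf q)$ differ only by the change of framing $\phi(\sigma)$. So $x\mapsto I(x,\mathbf q)$ induces a map $\mathcal C/G\to\M$, and the pullback of $\V$ is $\mathcal C\times_G\im\HH$. The composite $T\to\M$ is the required map.

Finally suppose $b=1$, so that $k$ is even. Fix $k/2$ points $c_l\in\HH$ at mutual distance greater than $2$. For $v\in S^3$ and a unit imaginary quaternion $u$, use the configuration $\{c_l\pm v\}$, with label $1$ at $c_l+v$ and label $u$ at $c_l-v$. Changing the sign of $u$ has no effect. Changing the sign of $v$ changes the framing by $u$, which acts on $\im\HH$ as $+1$ on $\R u$ and as $-1$ on its complement. We obtain a map $\RP^2\times\RP^3\to\M$. The pullback of $\V$ is $L_1\oplus(L_1^\perp\otimes L_2)$, where $L_1,L_2$ are the tautological line bundles. With $x_i=w_1(L_i)$, its top class is
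$$x_1(x_1^2+x_1x_2+x_2^2)=x_1^2x_2+x_1x_2^2.$$
This is non-zero on $T=\RP^2\times\RP^1$.
\end{proof}

\section{Existence results}\label{sec:exist}

Fix $b$, a positive multiple $k$ of $k(b)$, and $\eps>0$; we may assume $\eps\le4\pi^2$. Let $f\colon T\to\M$ be given by Theorem \ref{thm:cycle}, and let $K$ be a compact neighborhood of $f(T)$. Make the choices of Section \ref{sec:choices}, and take $j$ from Lemma \ref{lem:local}.

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:count}, every $j$-admissible $(Z,g)$ with $\beta(Z)\le b$ carries a pinned instanton of charge $k$. It is irreducible, and it satisfies \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $x\in U$, and embed $B_j$ in $U$ by $y\mapsto\exp_x(\lambda y)$, using an oriented orthonormal frame at $x$. For small $\lambda$ we have $\|\lambda^{-2}g-g_0\|_{C^j(B_j)}\le1/j$. Fix such a $\lambda$, and replace $g$ by $\lambda^{-2}g$.

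Exhaust $X$ by compact sets $X_n\supset B_j$. Embed a neighborhood of $X_n$ in a closed manifold $Z_n$ with $\beta(Z_n)\le b$, and extend $g|_{X_n}$ to a metric on $Z_n$ in any way. The result is $j$-admissible. Theorem \ref{thm:count} gives a charge $k$ instanton $A_n$ on $Z_n$ that is pinned at a point of $f(T)$. By (U1) and \eqref{eq:nobubble}, a subsequence converges without bubbles on compact subsets of $X$. The limit $A$ is ASD and has energy at most $8\pi^2k$. It is pinned at a point of $f(T)$, since this is a closed condition on the restriction to $B_{R'}$. So $A$ is irreducible, and it has energy at least $8\pi^2k-\eps$ in $B_R\subset U$.

It remains to estimate the dimension. Let $\mathcal I$ be the set of gauge classes of connections as in the theorem. Let $S\subset K$ be the set of points at which some element of $\mathcal I$ is pinned. Choose an open ball $D$ in some Euclidean space and a submersion $\hat f\colon T\times D\to\operatorname{int}K$ with $\hat f(\cdot,0)=f$. The argument above applies to each map $\hat f(\cdot,v)$, with the same $j$ and $\lambda$. Hence $\hat f^{-1}(S)$ projects onto $D$, and its Hausdorff dimension is at least $\dim D$. Locally, $\hat f^{-1}(S)$ is the product of a piece of $S$ with a ball of dimension $3b+\dim D-(8k-3)$. So $S$ has Hausdorff dimension at least $8k-3-3b$.

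The set of normal vectors $(m,v)$ with $m\in K$, $|v|\le\eta$ and $\Theta(m)+v\in\Theta(\mathcal I)$ projects onto $S$. By Lemma \ref{lem:wilson}(a), it is mapped into $\Theta(\mathcal I)$ by a local diffeomorphism. So $\Theta(\mathcal I)$ also has Hausdorff dimension at least $8k-3-3b$.
\end{proof}

\subsection{Ends on which the energy is quantized}

\begin{corollary}\label{cor:quant}
Let $X=X_0\cup([0,\infty)\times N)$, where $X_0$ is compact with boundary $N$. Suppose that $g$ is conformal to a metric that is uniformly equivalent, on the end, to a product metric. Then for every positive multiple $k$ of $k(\beta(X))$, there is an irreducible instanton on $(X,g)$ with energy exactly $8\pi^2k$.
\end{corollary}

\begin{proof}
Let $A$ be any instanton on $X$. Its curvature is square-integrable for the product metric. So there are $t_n\to\infty$ such that the curvature of $A|_{\{t_n\}\times N}$ tends to zero in $L^2$. By the weak compactness theorem of \cite{U2} in dimension three, a subsequence of these restrictions converges, modulo gauge and weakly in $L^2_1$, to a flat connection. The Chern--Simons function is continuous under this convergence. So the energy of $A$ is congruent modulo $8\pi^2$ to the Chern--Simons value of a flat connection on $N$. There are finitely many such values, since the representation variety has finitely many path components. The possible energies thus form a discrete set, and Theorem \ref{thm:A} with small $\eps$ gives the result.
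\end{proof}

The hypothesis holds for asymptotically cylindrical and asymptotically conical metrics, and for complete hyperbolic metrics of finite volume.

\section{The finiteness hypothesis}

\subsection{Infinite connected sums}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We have $\beta(X)\le b^+(X)$, so the first assertion follows from Theorem \ref{thm:A}.

Suppose $b^+(X)=\infty$. The smooth metrics on $X$ form a Baire space $\mathcal R$ in the $C^\infty_{loc}$-topology. For integers $i,l\ge1$, let $\mathcal R_{i,l}$ be the set of metrics that carry an instanton with
\begin{equation}\label{eq:baire}
\int|F_A|^2\le l,\qquad\sup_{X_i}|F_A|\le l,\qquad\int_{X_i}|F_A|^2\ge1/l .
\end{equation}
These conditions pass to the limit in (U1); for the third, use the second and dominated convergence. So $\mathcal R_{i,l}$ is closed. Every metric with a non-flat instanton lies in one of these sets. It suffices to show that each has empty interior.

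A basic open set $\mathcal O\subset\mathcal R$ is defined by a $C^d$-condition on some $X_m$, and we may assume $m\ge i$. Choose $n>m$ with $b^+(Z_n)>l$. Restrict a metric in $\mathcal O$ to $X_m$, and extend it to $Z_n$. We use the generic metrics theorem \cite[Chapter 3]{FU}, \cite[Section 4.3]{DK}. It states that, for a generic $C^{d'}$-metric on a simply-connected closed manifold with $b^+>0$, all instantons of positive charge $k$ are irreducible and form a manifold of dimension $8k-3(1+b^+)$. On $Z_n$ this dimension is negative whenever $8\pi^2k\le l$. So an arbitrarily small perturbation gives a metric $g'$ on $Z_n$ with no instanton satisfying \eqref{eq:baire}. The existence of such an instanton is a closed condition on the metric for large $d'$, so we may take $g'$ to be smooth.

For small $s>0$, choose an embedding $\phi_s\colon X_n\to Z_n$ that is the identity on $X_m$ and whose image is the complement of the $s$-balls about a fixed finite set. Extend $\phi_s^*g'$ to a metric $g_s$ on $X$. Every $g_s$ lies in $\mathcal O$. If they all lay in $\mathcal R_{i,l}$, then (U1) and removal of singularities would give, as $s\to0$, an instanton on $(Z_n,g')$ satisfying \eqref{eq:baire}. This is a contradiction, so $\mathcal O\not\subset\mathcal R_{i,l}$.

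Finally, every conformal class contains a complete metric, and conformal metrics have the same instantons.
\end{proof}

\subsection{Remaining issues}

We close with three matters that the method leaves open.

\begin{itemize}
\item[(a)] \emph{Other charges.} For $b>0$, the divisibility of $k$ comes from the symmetry used in Section \ref{sec:cycles}. We do not know whether Theorem \ref{thm:B} holds for all large $k$.
\item[(b)] \emph{Behavior at infinity.} The instantons of Theorem \ref{thm:A} have little energy outside $U$, but we do not prescribe their asymptotics. On a cylindrical end, for instance, we do not choose the flat limit.
\item[(c)] \emph{A homological criterion.} Theorem \ref{thm:C} gives a necessary and sufficient condition for infinite connected sums. For general manifolds of infinite topological type, we do not know whether the hypothesis $\beta(X)<\infty$ can be replaced by a condition on homology.
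\end{itemize}

\end{document}
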